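\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{span}

\title{Single-Crossing Differences\\ in Separable Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kartik, Lee, and Rappoport showed that in a convex environment, single-crossing
differences (SCD) forces utility to be linear in two statistics of the action.
I replace convexity with separability. Suppose utility is a sum over three or
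more path-connected attributes, as it is in every nontrivial convex environment.
Then SCD arises in exactly two ways: through the two-factor form, or through
quasilinearity in all attributes but one. The number three is optimal. For
smooth, monotone, and heterogeneous preferences, the same dichotomy follows from
weak separability of a single group of goods, without additivity. I also
determine which quasilinear preferences with unbounded money and a connected
allocation space have a two-factor ordinal representation.
\end{abstract}

\begin{quote}
\textbf{Keywords:} single crossing, interval choice, separability,
quasilinear utility
\end{quote}

\section{Introduction}

\subsection{Overview}

A utility function $u(a,\theta)$ has \emph{single-crossing differences} (SCD)
if, for any two actions, the sign of the utility difference is monotonic in the
ordered type $\theta$. Kartik, Lee, and Rappoport (2024), hereafter KLR, tie
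this property to interval choice. They characterize it in \emph{convex}
environments, those in which the profiles $u(a,\cdot)$ form a convex set of
functions. Their main result, Theorem 2, says that SCD is then equivalent to
\begin{equation}\label{e:two}
u(a,\theta)=g_1(a)f_1(\theta)+g_2(a)f_2(\theta)+h(\theta),
\end{equation}
where $f_1$ and $f_2$ are single crossing and ratio ordered. I call such a
function \emph{two-factor}. KLR ask what SCD entails without convexity, and in
particular when SCD preferences have no representation of this kind. This paper
takes up both questions for separable preferences.

\paragraph{Motivation.}
Preferences over bundles, consumption streams, and state-contingent claims are
commonly written as $\sum_i v_i(a_i,\theta)$. KLR treat the case
$v_i=g_i(a_i)f_i(\theta)$. Once the type also affects the curvature of $v_i$,
convexity typically fails. So can the conclusion of their theorem.

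\begin{example*}
An agent receives payments $t_1,t_2\in\R$ and a quantity $x\in[0,1]$ of a good,
and is satiated at $\theta\in[0,1]$. Her utility is
$t_1+t_2+\min\{x,\theta\}$. Every utility difference is monotonic in $\theta$,
so SCD holds. But the functions $\min\{x,\cdot\}$, $0<x<1$, are linearly
independent, so no finite number of factors suffices.
\end{example*}

\paragraph{SCD in Separable Environments.}
The main result, Theorem \ref{t:add}, shows that quasilinearity is the only
exception. With three or more additive, path-connected attributes, a function
with SCD is either two-factor or treats all attributes but one as a single
money. No differentiability or monotonicity is assumed. A convex set is the sum
of three scaled copies of itself, so KLR's characterization is a special case.
The result is false with two attributes, and it is false if path-connectedness
is weakened to connectedness.

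For regular preferences, additivity can be dispensed with as well. Theorem
\ref{t:weak} derives the same dichotomy, up to the choice of representation,
when one group of goods is weakly separable from the rest. Theorem \ref{t:ord}
then identifies the overlap between the two cases. With unbounded money, a
quasilinear $u$ has a two-factor representation only if $u$ itself, or an
exponential of $u$, is one. The preferences in the example have none.

\paragraph{Implications.}
On a path-connected outcome space, SCD over lotteries with three equally likely
outcomes implies SCD over all lotteries (Corollary \ref{c:three}). With three or
more states or periods, and at least three distinct preferences, SCD lets types
differ in their beliefs or discounting, or in their utility of consumption, but
not in both (Corollary \ref{c:beliefs}).

\subsection{An Intuition}

Take three types $\theta_l<\theta_m<\theta_h$ and three real attributes, and
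suppose utility is smooth. Let $m_i(a_i)\in\R^3$ list the three types' marginal
utilities for attribute $i$. If $m_1(a_1)$, $m_2(a_2)$, and $m_3(a_3)$ were
linearly independent, some small change in the action would help $\theta_l$ and
$\theta_h$ and hurt $\theta_m$. So SCD makes these vectors dependent at every
action.

Separability allows each vector to be moved while the other two stay put. Three
nonzero vectors can remain dependent under all such moves in just two ways. They
can be confined to one plane, which gives two factors. Or two of them can be
confined to one line, leaving the third free, which gives quasilinearity. The
proof uses a topological argument in place of derivatives.

\subsection{Related Literature}

The closest work is KLR, whose lemma on linear combinations of two functions I
use. Abbas and Bell (2011) give an earlier result for expected utility, and
Kartik and Kleiner (2024) develop an analog for multidimensional types. The
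functional-form results in these papers rest on lotteries or convexity.

SCD requires a middle type to respect the unanimous judgments of a lower and a
higher type. The results are therefore related to Harsanyi's (1955) aggregation
theorem. Corollary \ref{c:beliefs} parallels Mongin's (1995) finding that
beliefs and tastes cannot both be aggregated. Theorem \ref{t:weak} recalls Zuber
(2011), who derives additivity from the Pareto principle and conditions on
dynamic choice. That literature typically assumes a convex range of utilities or
individual consumptions that can be varied separately. Neither is available here.

Several mathematical ideas are borrowed. The topological content of Lemma
\ref{l:span} is due to Banakh, Jab\l o\'nska, and Jab\l o\'nski (2019, Theorem
4), and Lemma \ref{l:lin} is a case of Rado's (1942) theory of independent
transversals. Behind Theorem \ref{t:weak} is the fact, going back to Cartan
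(1908), that three families of plane curves with two independent infinitesimal
symmetries can locally be straightened into parallel lines. (Caradonna and Raines
(2026) use related differential conditions on preference profiles to study
interpersonal comparability.) The linear-or-exponential alternative in Theorem
\ref{t:ord} is familiar from Pfanzagl (1959). In each case I prove the version
that is needed.

\section{Single-Crossing Differences and Two-Factor Utility}

As in KLR, $A$ is an arbitrary set of actions, and $(\Theta,\le)$ is a partially
ordered set of types in which every finite subset has an upper and a lower bound.
A function $f:\Theta\to\R$ is \emph{single crossing} if $\sign f$ is weakly
increasing or weakly decreasing. It is \emph{strictly} single crossing if, in
addition, it does not vanish at two types $\theta<\theta'$.

Given $u:A\times\Theta\to\R$, write
\[
U=\{u(a,\cdot):a\in A\}\subseteq\R^\Theta,\qquad V=\Span(U-U).
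\]
Members of $U-U$ are called \emph{differences}. A \emph{representation} of $u$
is a function $\tilde u$ under which each type ranks $A$ as it does under $u$.

\begin{definition}
The function $u$ has \emph{SCD} if every difference is single crossing. It has
\emph{strict SCD} if every nonzero difference is strictly single
crossing.\footnote{This is KLR's strict SCD after identifying actions that no
type distinguishes.}
\end{definition}

SCD passes to every representation. It implies that each difference $D$ satisfies
\begin{equation}\label{e:between}
\lo\le\theta\le\hi\ \text{ and }\ \sign D(\lo)=\sign D(\hi)
\quad\Longrightarrow\quad \sign D(\theta)=\sign D(\hi).
\end{equation}

For two functions $f_1,f_2$, put
$\Delta(\theta,\theta')=f_1(\theta')f_2(\theta)-f_1(\theta)f_2(\theta')$. They
are \emph{ratio ordered} if $\Delta$ has the same weak sign at all pairs
$\theta<\theta'$ and, whenever $\theta<\theta'<\theta''$,
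\[
\Delta(\theta,\theta'')=0\iff\Delta(\theta,\theta')=\Delta(\theta',\theta'')=0.
\]
They are \emph{strictly} ratio ordered if $\Delta$ has the same strict sign at
all pairs $\theta<\theta'$.

\begin{lemma}[KLR, Lemmas 1 and SA.1]\label{l:klr}
All linear combinations of $f_1$ and $f_2$ are single crossing exactly when the
two functions are single crossing and ratio ordered. All combinations with a
nonzero coefficient vector are strictly single crossing exactly when the two
functions are strictly ratio ordered.
\end{lemma}

Thus $u$ is two-factor if and only if $\dim V\le2$ and every member of $V$ is
single crossing.

\section{Single-Crossing Differences in Additive Environments}

Give $\R^\Theta$ the topology of pointwise convergence. The environment is
\emph{additive with $n$ attributes} if
\begin{equation}\label{e:add}\tag{A}
U=U_1+\dots+U_n,\quad\text{with each $U_i\subseteq\R^\Theta$ path-connected
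and $|U_i|\ge2$.}
\end{equation}
Let $V_i=\Span(U_i-U_i)$, so that $V=V_1+\dots+V_n$. Condition \eqref{e:add}
concerns utilities only and requires no structure on $A$.

\begin{example}[Convex Environments]\label{x:convex}
If $U$ is convex and not a singleton, then $U=\frac13U+\frac13U+\frac13U$. So
\eqref{e:add} holds with $n=3$ and $V_1=V_2=V_3=V$.
\end{example}

\begin{example}[Separable Utility]
Let $A=\prod_iA_i$ with each $A_i$ path-connected, and let
$u(a,\theta)=\sum_iv_i(a_i,\theta)$ with $v_i$ continuous in $a_i$. After
discarding attributes that no type cares about, \eqref{e:add} holds with
$U_i=\{v_i(a_i,\cdot):a_i\in A_i\}$. Debreu (1960) gives ordinal axioms for a
type's preferences to have this form. Nothing is assumed about how the $v_i$ of
different types are related.
\end{example}

\subsection{The Characterization}

Say that the environment is \emph{quasilinear outside attribute $j$} if there is
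a function $f$ with $V_i=\R f$ for all $i\ne j$. Then
\[
u(a,\theta)=t(a)f(\theta)+v(a,\theta)+h(\theta),\qquad v(a,\cdot)\in U_j.
\]
The attributes other than $j$ matter only through an index $t$, which acts as
money. The feasible changes in $t$ form the symmetric interval $T$ defined by
$Tf=\sum_{i\ne j}(U_i-U_i)$.

\begin{theorem}\label{t:add}
Let the environment be additive with $n\ge3$ attributes. Then $u$ has SCD if and
only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $u$ has the form \eqref{e:two}, with $f_1$ and $f_2$ single crossing
and ratio ordered;
\item[(ii)] the environment is quasilinear outside some attribute $j$, and
$D+\tau f$ is single crossing for all $D\in U_j-U_j$ and $\tau\in T$.
\end{enumerate}
If $\dim V\le2$, SCD is equivalent to (i). Finally, $u$ has strict SCD if and
only if (i) holds with strict ratio ordering or (ii) holds with every nonzero
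$D+\tau f$ strictly single crossing.
\end{theorem}

When all the $V_i$ coincide, case (ii) forces $\dim V=1$, so SCD is equivalent
to (i). By Example \ref{x:convex}, this recovers KLR's
characterization.\footnote{For strict SCD with $\dim V\le1$, KLR also express
$u$ in the form \eqref{e:two} by constructing a second factor that receives zero
weight.}

The crossing condition in (ii) has a familiar meaning. If $T=\R$, Lemma
\ref{l:klr} turns it into the requirement that $f$ and each $D\in U_j-U_j$ be
single crossing and ratio ordered. If also $f>0$, it says that the willingness
to pay $D/f$ is monotonic in type. There is no bound on $\dim V_j$, as the
introductory example shows.

The next two examples show that the theorem's hypotheses are tight.

\begin{example}[Two Attributes]\label{x:two}
Let $\Theta=(0,\infty)$ and $u(x,\theta)=-e^{-\theta x_1}-e^{-\theta x_2}$ on
$\R^2$. This is constant absolute risk aversion over even-odds gambles. To
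compare $x$ and $y$, sort each in increasing order. If one weakly dominates the
other, the difference has constant sign. Otherwise, after exchanging $x$ and $y$
if necessary, $x_1<y_1\le y_2<x_2$, and
\[
\frac{e^{\theta y_1}}{\theta}\bigl[u(x,\theta)-u(y,\theta)\bigr]
=\int_{y_2}^{x_2}e^{\theta(y_1-s)}\,ds-\int_{x_1}^{y_1}e^{\theta(y_1-s)}\,ds
\]
is strictly decreasing in $\theta$. So SCD holds. Both (i) and (ii) fail, because
$V_1=V_2$ is infinite dimensional.
\end{example}

\begin{example}[Connected Attributes]
Jones (1942) constructs a discontinuous additive function $J:\R\to\R$ whose
graph is connected. With three ordered types, let
$U=\{(s,J(s),-s):s\in\R\}$. Then $U$ is connected, $U=U+U+U=U-U$, and SCD holds.
But the span of $U$ is a plane containing $(0,1,0)$, which is not single
crossing. Again both (i) and (ii) fail.
\end{example}

\subsection{Implications for Risk and Time}

\begin{corollary}\label{c:three}
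Let $X$ be path-connected and $v(x,\theta)$ continuous in $x$. Fix probabilities
$p_1,p_2,p_3>0$ that sum to one. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sum_{i=1}^3p_iv(x_i,\theta)$ has SCD on $X^3$;
\item[(b)] $v$ is two-factor;
\item[(c)] the expectation of $v$ has SCD over all finite-support lotteries on $X$.
\end{enumerate}
\end{corollary}

Indeed, unless $v$ is constant in $x$, the environment in (a) is additive with
$V_1=V_2=V_3$, so (a) implies (b). Lemma \ref{l:klr} shows that (b) implies (c),
and (c) plainly implies (a). KLR's restriction on expected utility thus arises
from a single probability vector on three outcomes. Example \ref{x:two} shows
that two outcomes are not enough.

Next let the weights depend on the type. They can be read as subjective beliefs
or as normalized discount factors.

\begin{corollary}\label{c:beliefs}
Let $X$ be an interval, $n\ge3$, and
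$u(x,\theta)=\sum_{i=1}^np_i(\theta)v(x_i,\theta)$ on $X^n$. Suppose the weights
are positive and sum to one, each $v(\cdot,\theta)$ is continuous and strictly
increasing, and the types have at least three distinct preferences. Then $u$ has
SCD if and only if either
\begin{enumerate}
\item[(a)] the weights do not depend on $\theta$, and $v$ is two-factor; or
\item[(b)] the functions $v(\cdot,\theta)$ agree up to positive affine
transformations, and $p_1,\dots,p_n$ are linear combinations of two
single-crossing, ratio-ordered functions.
\end{enumerate}
\end{corollary}

\subsection{Aggregating Changes across Attributes}

KLR use convexity to show that every member of $V$ is a multiple of a
difference. That is false under \eqref{e:add}. What survives is a statement
about changes drawn from \emph{distinct} attributes, viewed at finitely many
types. In the next two lemmas the environment is additive, and the numbering of
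the attributes is arbitrary.

\begin{lemma}\label{l:span}
Let $L:\R^\Theta\to\R^d$ be evaluation at $d$ types, where $d\le n$. If there
are $D_i\in V_i$, $i=1,\dots,d$, with $LD_1,\dots,LD_d$ linearly independent,
then $L\bigl(\sum_{i\le d}(U_i-U_i)\bigr)$ is a neighborhood of zero.
\end{lemma}

So $d$ independent attributes can produce any pattern of signs at those $d$
types. Some patterns at three types are forbidden by \eqref{e:between}. This
leads to the next lemma, though care is needed because the three types may not
form a chain.

\begin{lemma}\label{l:dep}
If $u$ has SCD, then any three functions taken from the spaces $V_i$ of three
distinct attributes are linearly dependent.
\end{lemma}

\begin{lemma}\label{l:lin}
Let $V_1,\dots,V_n$, $n\ge3$, be nonzero subspaces of a vector space. Suppose
$D_i,D_j,D_k$ are linearly dependent whenever $i,j,k$ are distinct and
$D_i\in V_i$, $D_j\in V_j$, $D_k\in V_k$. Then either $\dim\sum_iV_i\le2$, or
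$n-1$ of the subspaces equal the same line.
\end{lemma}

\paragraph{Proof Sketch of Theorem \ref{t:add}.}
Lemmas \ref{l:dep} and \ref{l:lin} give either quasilinearity or $\dim V\le2$.
In the second case, Lemma \ref{l:span} shows that every member of $V$ is a
multiple of a difference after all. Lemma \ref{l:klr} then supplies ratio
ordering.

\section{Single-Crossing Differences in Weakly Separable Environments}

This section drops additivity. Let $A=X\times Y$, where $X$ and $Y$ are each a
product of finitely many (at least one) open intervals. The goods $x$ are
\emph{weakly separable} if
\begin{equation}\label{e:weak}\tag{W}
u(x,y,\theta)=F_\theta(\varphi_\theta(x),y).
\end{equation}
Both the subutility $\varphi_\theta$ and the aggregator $F_\theta$ may depend on
the type. Recursive utility is an example, with $y$ current consumption and $x$
future consumption. Call \eqref{e:weak} \emph{regular} if
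\begin{enumerate}
\item[(R1)] each $\varphi_\theta:X\to\R$ and each
$F_\theta:\varphi_\theta(X)\times Y\to\R$ is $C^\infty$, with strictly positive
first partial derivatives; and
\item[(R2)] at each $x$, there are three types whose gradients
$\nabla\varphi_\theta(x)$ are pairwise non-parallel.
\end{enumerate}
Condition (R2) holds, for instance, if $|\Theta|\ge3$ and the marginal rate of
substitution between two of the $x$-goods is strictly monotonic in type.

\begin{theorem}\label{t:weak}
Let $u$ be regular and weakly separable. Then $u$ has SCD if and only if it has
a representation $\tilde u$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $\tilde u$ is two-factor;
\item[(ii)] $\tilde u(x,y,\theta)=g(y)+v(x,\theta)$, and
$v(x,\cdot)-v(x',\cdot)+\tau$ is single crossing for all $x,x'\in X$ and
$\tau\in g(Y)-g(Y)$.
\end{enumerate}
The representation can be chosen in the form $B(y)v(x,\theta)+G(y,\theta)$, with
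$B>0$.
\end{theorem}

The linear structure in this conclusion comes entirely from SCD, since none was
assumed. For recursive utility, the last sentence says that continuation values
can be rescaled so that every type's aggregator is affine in them, with a
discount factor $B(y)$ common to all types.

The reason for the dichotomy is as follows. Under SCD, the effect on all types of
a small change in $y$ can be matched by one common change in $x$. Such a change
in $x$ carries each type's indifference surfaces in $X$ into one another. If
there is only one such motion of the subutilities, up to speed, it defines a
money. If there are two, all the subutilities can be made linear in two
statistics at once. Example \ref{x:kink} below shows that smoothness cannot be
dropped.

\section{Discussion}

\subsection{Quasilinearity vs.~Two Factors}

A quasilinear function that is not two-factor may still have a two-factor
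representation. For example, $t+\log(x+\theta)$ with $x,\theta>0$ is represented
by $xe^t+\theta e^t$. The next result shows that no other kind of transformation
is ever needed. Let
\[
e_c(s)=(e^{cs}-1)/c\quad\text{for }c\ne0,\qquad e_0(s)=s.
\]

\begin{theorem}\label{t:ord}
Let $u(x,t,\theta)=t+v(x,\theta)$ have SCD on $X\times\R$, where the set
$\{v(x,\cdot):x\in X\}$ is connected. Then $u$ has a two-factor representation
if and only if $e_c\circ u$ is two-factor for some $c\in\R$.
\end{theorem}

The representations considered here may be discontinuous and may transform each
type's utility differently, yet a single constant $c$ serves all types.

Theorems \ref{t:add} and \ref{t:ord} address KLR's question about when a
two-factor representation is absent. With three or more additive attributes, that
can happen only under quasilinearity. If money is valued positively by every type
and ranges over $\R$, normalize $f=1$. Then it happens exactly when no
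$e_c\circ u$ is two-factor.

In the introductory example, the functions $e_c(\min\{x,\cdot\})$, $0<x<1$, have
kinks at different points, so they are linearly independent for every $c$. Those
preferences therefore have no two-factor representation. By KLR's theorem, none
of their representations gives a convex environment.

\begin{example}[A Kink]\label{x:kink}
Let $X=(0,\infty)^2$, $Y=(0,\infty)\times\R$, and $\Theta=(0,1)$. Set
$u=y_1\varphi_\theta(x)+y_2$, where
\[
\varphi_\theta(x)=x_2+\theta(x_1-x_2)^+-\theta^2(x_2-x_1)^+.
\]
This function is continuous, strictly increasing, and regular off the set
$x_1=x_2$. The variables $t=y_1x_2+y_2$ and $z=y_1(x_1-x_2)$ range over $\R^2$,
and $u=t+\theta z^+-\theta^2(-z)^+$. All differences are monotonic, so SCD holds.
The differences of $u$ span $1,\theta,\theta^2$, and for $c\ne0$ the functions
$\theta\mapsto e_c(\theta z)$, $z>0$, are linearly independent. By Theorem
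\ref{t:ord}, case (i) of Theorem \ref{t:weak} fails. Case (ii) fails because the
ranking of $Y$ depends on $x$.
\end{example}

\subsection{Single vs.~Multiple Crossings}

The dichotomy belongs to a more general tradeoff between the number of
unrestricted attributes and the number of factors.

\begin{proposition}\label{p:k}
Let $\Theta$ be totally ordered and the environment additive. Suppose no
difference takes nonzero values of alternating sign at $k+2$ increasing types.
Then there is $I\subseteq\{1,\dots,n\}$ with
\[
|I|+\dim\sum_{i\notin I}V_i\le k+1.
\]
\end{proposition}

\begin{proof}
Suppose $k+2$ linearly independent functions could be drawn from distinct $V_i$.
They would be independent on some $k+2$ types, and Lemma \ref{l:span} would
produce alternating signs there. So at most $k+1$ can be drawn. By Rado's theorem
in its defect form (Rado, 1942; Perfect, 1969), the largest number of independent
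vectors that can be drawn from distinct $V_i$ equals
$\min_I\{|I|+\dim\sum_{i\notin I}V_i\}$.
\end{proof}

For $k=1$, the values $|I|=0,1,2$ correspond to two factors, quasilinearity, and
two attributes.

\section{Conclusion}

KLR's functional form extends from convex environments to all additive
environments with three or more attributes, with quasilinearity as the only
exception. Under regularity, weak separability of one group of goods is enough.

Some questions remain. Theorem \ref{t:ord} does not cover bounded money. I have
not classified weakly separable preferences that are merely continuous, for which
Example \ref{x:kink} shows that a further case is needed. Nor do I give a
criterion for a two-factor representation when there is no separability at all.
A simple one is unlikely to exist. For finite SCD profiles, representability by
two statistics includes the realizability problem for allowable sequences, which
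is complete for the existential theory of the reals (Hoffmann and Merckx, 2018;
Lienkaemper, 2023).

\appendix
\section*{Appendices}

\paragraph{Organization.}
Appendix \ref{a:add} treats additive environments. Appendix \ref{a:weak} proves
Theorem \ref{t:weak}, and Appendix \ref{a:ord} proves Theorem \ref{t:ord}.

\paragraph{A preliminary observation.}
If two or more nonzero subspaces are not all the same line, then two linearly
independent vectors can be drawn from two of them. For otherwise, every vector in
one subspace is parallel to every vector in each of the others.

\section{Proofs for Additive Environments}\label{a:add}

Holding the other attributes fixed shows that, for any set $I$ of attributes,
every member of $\sum_{i\in I}(U_i-U_i)$ is a difference.

\subsection{Proof of Lemma \ref{l:span}}

The determinant of $(LD_1,\dots,LD_d)$ is linear in each $D_i$, and $U_i-U_i$
spans $V_i$. So we may take $D_i\in U_i-U_i$. Choose paths
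$\gamma_i:[0,1]\to LU_i$ with $\gamma_i(1)-\gamma_i(0)=LD_i$. Use the vectors
$LD_i$ as the coordinate basis of $\R^d$.

Extend $\gamma_i$ continuously to $\R$ by $\gamma_i(s+1)=\gamma_i(s)+LD_i$, and
put $\Gamma(s)=\sum_i\gamma_i(s_i)$ for $s\in\R^d$. The map $\Gamma(s)-s$ is
continuous and periodic, hence bounded. For any $z\in\R^d$, the map
$s\mapsto z+s-\Gamma(s)$ therefore sends a large closed ball into itself.
Brouwer's theorem gives $s$ with $\Gamma(s)=z$.

Thus $\R^d=K+\mathbb Z^d$, where $K=\Gamma([0,1]^d)$ is a compact subset of
$\sum_{i\le d}LU_i$. By Baire's theorem $K$ has an interior point. So $K-K$ is a
neighborhood of zero. \qed

\subsection{Proof of Lemma \ref{l:dep}}

Suppose $D_i\in V_i$, $i=1,2,3$, are linearly independent. Choose types
$\theta_1,\theta_2,\theta_3$ for which the matrix $[D_i(\theta_k)]$ is
nonsingular, and let $\lo$ and $\hi$ bound them from below and above. Put
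\[
\pi D=(D(\lo),D(\hi)),\qquad W=V_1+V_2+V_3,\qquad r=\dim\pi W.
\]

Each $\pi V_i$, $i\le3$, is nonzero. Otherwise \eqref{e:between} would make every
member of $U_i-U_i$, and hence $D_i$, vanish at $\theta_1,\theta_2,\theta_3$. So
$r\in\{1,2\}$. By the preliminary observation, there are $E_i\in V_i$ such that
$\pi E_1,\pi E_2,\pi E_3$ span $\pi W$.

Consider the functions $D_i+sE_i$. Their determinant at
$\theta_1,\theta_2,\theta_3$ is a polynomial in $s$ with nonzero constant term.
Some $r\times r$ minor of their values at $\lo,\hi$ is a polynomial with nonzero
coefficient on $s^r$. Choose $s$ at which neither polynomial vanishes, and rename
these functions $D_i$.

Let $d(\theta)=(D_1(\theta),D_2(\theta),D_3(\theta))$. There is now a set
$S\subseteq\{\lo,\hi\}$ of $r$ types whose vectors $d(\theta)$ are independent.
Since $\dim\pi W=r$, any $D\in W$ that vanishes on $S$ has $\pi D=0$. The vectors
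$d(\theta_k)$ span $\R^3$, so adding $3-r\ge1$ of the types $\theta_k$ to $S$
gives three types whose vectors form a basis.

Apply Lemma \ref{l:span} at these three types. It yields a difference $D\in W$
that vanishes on $S$ but not at an added type $\theta_k$. Then
$D(\lo)=D(\hi)=0\ne D(\theta_k)$, contrary to \eqref{e:between}. \qed

\subsection{Proof of Lemma \ref{l:lin}}

Suppose $\dim\sum_iV_i\ge3$. After relabeling, there are independent
$D_1\in V_1$ and $D_2\in V_2$. Let $P$ be their span. By hypothesis,
$V_i\subseteq P$ for $i\ge3$. So one of $V_1,V_2$, say $V_1$, contains some
$E\notin P$.

For $i\ge3$ and $D_i\in V_i$, the vectors $E,D_2,D_i$ are dependent. As
$D_2,D_i\in P$ and $E\notin P$, the vector $D_i$ is parallel to $D_2$. Hence
$V_i=\R D_2$ for all $i\ge3$.

Finally, suppose $E'\in V_2$ is not parallel to $D_2$. Since $D_2\in V_3$, the
hypothesis gives $V_1\subseteq\Span\{E',D_2\}$. That plane would contain the
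independent vectors $D_1,D_2,E$, which is impossible. So $V_2=\R D_2$ as well.
\qed

\subsection{Proof of Theorem \ref{t:add}}

\paragraph{$(\impliedby)$}
Under (i), each difference is a linear combination of $f_1$ and $f_2$, and Lemma
\ref{l:klr} applies. Under quasilinearity outside $j$, the differences are
exactly the functions $D+\tau f$ in (ii). The same observations cover strict SCD.

\paragraph{$(\implies)$}
If $\dim V\ge3$, Lemmas \ref{l:dep} and \ref{l:lin} show that the environment is
quasilinear outside some $j$. The functions $D+\tau f$ are differences, so (ii)
holds.

If $\dim V=1$, then $V$ is spanned by one difference and every $V_i$ equals $V$.
Both (i) and (ii) hold.

If $\dim V=2$, the preliminary observation gives a basis $f_1,f_2$ of $V$ drawn
from two distinct attributes. Choose two types at which the evaluation map
$L:V\to\R^2$ is bijective. By Lemma \ref{l:span}, $U-U$ is a neighborhood of zero
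in $V$. Every member of $V$ is thus a positive multiple of a difference, and so
is single crossing. Lemma \ref{l:klr} gives (i), with $h=u(a_0,\cdot)$ for any
fixed action $a_0$.

Now suppose SCD is strict. If $\dim V\ne2$, then (ii) holds and its nonzero
functions are strictly single crossing. If $\dim V=2$, every nonzero member of
$V$ is strictly single crossing, so $f_1$ and $f_2$ are strictly ratio ordered.
\qed

\subsection{Proof of Corollary \ref{c:beliefs}}

Let $W$ be the span of the functions $v(x,\cdot)-v(x',\cdot)$, so that
$V_i=p_iW$. Under either (a) or (b), $u$ is two-factor. Conversely, suppose $u$
has SCD.

If $\dim W=1$, then $v(x,\theta)=b(\theta)g(x)+h(\theta)$ with $b>0$. Each $V_i$
is a line, so both cases of Theorem \ref{t:add} give $\dim V\le2$. Hence $u$ is
two-factor. Since $V=b\cdot\Span\{p_1,\dots,p_n\}$, (b) follows.

If $\dim W\ge2$, case (ii) is impossible. So $u$ is two-factor and $p_iW=V$ for
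every $i$. Write $u(x,\theta)=g(x)\cdot f(\theta)+h(\theta)$, where the
components of $f=(f_1,f_2)$ form a basis of $V$. Multiplication by $p_i/p_1$ maps
$V$ onto itself, so there is a $2\times2$ matrix $\Lambda_i$ with
\[
\Lambda_if(\theta)=\frac{p_i(\theta)}{p_1(\theta)}f(\theta)
\quad\text{for all }\theta.
\]
Preferences are strictly increasing, so no $f(\theta)$ is zero and no two point
in opposite directions. Three types with distinct preferences therefore supply
three pairwise non-parallel eigenvectors. Hence $\Lambda_i$ is a multiple of the
identity, and $p_i/p_1$ is constant. The weights sum to one, so they are
constant. Then $W=V$, and (a) follows. \qed

\section{Proof of Theorem \ref{t:weak}}\label{a:weak}

Either kind of representation has SCD. For the converse, assume $u$ has SCD. To
\emph{rescale} is to replace each $\varphi_\theta$ by
$H_\theta\circ\varphi_\theta$, where $H_\theta$ is smooth with $H_\theta'>0$, and
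to adjust $F_\theta$ so that $u$ is unchanged. Rescaling preserves regularity.

\paragraph{Step 1: Marginal utilities have rank two.}
Fix an action $a$ and types $\lo\le\theta\le\hi$. Let $d$ be orthogonal to
$\nabla u(a,\lo)$ and $\nabla u(a,\hi)$. For $\varepsilon>0$, a small move in
either direction $\pm d+\varepsilon(1,\dots,1)$ strictly benefits $\lo$ and
$\hi$. By \eqref{e:between} it benefits $\theta$. Letting $\varepsilon\to0$ gives
$\nabla u(a,\theta)\cdot d=0$. So $\nabla u(a,\theta)$ lies in the span of the
other two gradients. Any three types have common bounds, so their gradients are
dependent. Equivalently, the partial derivatives of $u$ at $a$, as functions of
$\theta$, span at most two dimensions.

Let $S_x\subseteq\R^\Theta$ be the span of the functions
$\theta\mapsto\partial\varphi_\theta(x)/\partial x_i$, and put
\[
\xi^j_\theta(s,y)=\frac{\partial F_\theta(s,y)/\partial y_j}
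{\partial F_\theta(s,y)/\partial s}.
\]
Call a family $\xi=(\xi_\theta)$ of smooth functions
$\xi_\theta:\varphi_\theta(X)\to\R$ \emph{admissible} if
$\theta\mapsto\xi_\theta(\varphi_\theta(x))$ belongs to $S_x$ for every $x$. Call
it \emph{constant} if all the $\xi_\theta$ equal the same number. Admissible
families form a vector space.

Divide the partial derivatives of $u$ by $\partial F_\theta/\partial s$. The rank
bound and (R2) show that $\dim S_x=2$ and that $\xi^j(\cdot,y)$ is admissible for
every $j$ and $y$. These conclusions hold under any scaling. Fix $y^0$ and
rescale with $H'_\theta=1/\xi^1_\theta(\cdot,y^0)$. This makes
$\xi^1(\cdot,y^0)\equiv1$, so constant families are now admissible.

\paragraph{Step 2: Local equations.}
By (R2), each point of $X$ has an open neighborhood $N$ and three types, labeled
$1,2,3$ without regard to order, with the following properties. Their gradients
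are pairwise independent on $N$, and $p=\varphi_1$, $q=\varphi_2$ are the first
two coordinates of a diffeomorphism from $N$ onto an open box. Call this a
\emph{chart}, and let $R$ be the rectangle over which $(p,q)$ ranges. Since $X$
is connected, any two charts are joined by a finite sequence of overlapping
charts.

Every $\nabla\varphi_\theta$ lies in the span of $\nabla p$ and $\nabla q$. So
$\varphi_\theta=\Phi_\theta(p,q)$ on $N$, with $\Phi_\theta$ smooth. An
admissible family satisfies
\begin{equation}\label{e:tan}
\xi_\theta(\Phi_\theta)=\xi_1(p)\,\partial_p\Phi_\theta
+\xi_2(q)\,\partial_q\Phi_\theta\quad\text{on }R.
\end{equation}
Taking $\xi\equiv1$ shows that $\Phi_\theta=p+k_\theta(r)$ for some smooth
$k_\theta$, where $r=q-p$. Pairwise independence gives $k_3'(1-k_3')\ne0$.

Put $Z=\partial_p+\partial_q$ and $\delta(p,q)=\xi_2(q)-\xi_1(p)$. The right side
of \eqref{e:tan} is $(1-k_\theta')\xi_1(p)+k_\theta'\xi_2(q)$. The operator
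$k_\theta'\partial_p-(1-k_\theta')\partial_q$ sends $\Phi_\theta$ to $0$ and $r$
to $-1$. Applying it to \eqref{e:tan} gives
\begin{equation}\label{e:key}
k_\theta''\,\delta+k_\theta'(1-k_\theta')\,Z\delta=0\quad\text{for all }\theta.
\end{equation}
In particular, with $M(r)=k_3''/[k_3'(1-k_3')]$,
\begin{equation}\label{e:ode}
\xi_2'(q)-\xi_1'(p)=Z\delta=-M\delta.
\end{equation}

\paragraph{Step 3: If $\delta$ vanishes on a nonempty open subset of some $R$,
then $\xi$ is constant.}
Near some $(p_0,q_0)$, the functions $\xi_1(p)$ and $\xi_2(q)$ equal a common
number. Subtract that constant family from $\xi$. Setting $p=p_0$ in
\eqref{e:ode} gives $\xi_2'(q)=-M(q-p_0)\xi_2(q)$ with $\xi_2(q_0)=0$. So
$\xi_2(q)=0$ throughout $R$, and likewise $\xi_1(p)=0$. By \eqref{e:tan},
$\xi_\theta\circ\varphi_\theta=0$ on $N$ for every $\theta$. The same argument
now applies in any chart that overlaps $N$, and hence in all charts.

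\paragraph{Step 4: A nonconstant admissible family makes the subutilities planar.}
Suppose $\xi$ is admissible and not constant. By Step 3, $\delta\ne0$ on a dense
subset of each $R$. Since $ZM=0$, equation \eqref{e:ode} gives $M\delta=-Z\delta$
and $M^2\delta=Z^2\delta$. Each of $\delta$, $M\delta$, and $M^2\delta$ is thus a
function of $p$ plus a function of $q$. Their mixed partial derivatives vanish, so
\[
0=(M^2\delta)_{pq}-2M(M\delta)_{pq}+M^2\delta_{pq}
=2M_pM_q\,\delta=-2(M')^2\delta.
\]
Hence $M$ equals a constant $c$ on the chart. By \eqref{e:key} and \eqref{e:ode},
\begin{equation}\label{e:ric}
k_\theta''=c\,k_\theta'(1-k_\theta')\quad\text{for all }\theta.
\end{equation}

Regard $e_c(\Phi_\theta)$ as a function of $e_c(p)$ and $e_c(q)$. Its partial
derivatives are $e^{ck_\theta}(1-k_\theta')$ and $e^{c(k_\theta-r)}k_\theta'$.
Differentiating in $r$ shows that, for any given $c$ and $\theta$, they are
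constant if and only if the equation in \eqref{e:ric} holds. Thus on $N$,
\begin{equation}\label{e:plane}
e_c(\varphi_\theta)=\alpha_\theta e_c(p)+\beta_\theta e_c(q)+\gamma_\theta
\quad\text{for all }\theta,
\end{equation}
with constants $\alpha_\theta,\beta_\theta,\gamma_\theta$.

Consider an overlapping chart with types $1',2',3'$. On the overlap,
\eqref{e:plane} gives a nontrivial affine relation among
$e_c(\varphi_{1'})$, $e_c(\varphi_{2'})$, and $e_c(\varphi_{3'})$. It can be
solved for the third function, because the first two have independent gradients.
By the equivalence just noted, the new chart has the same constant $c$. So $c$ is
common to all charts.

By \eqref{e:plane}, the map $x\mapsto(e_c(\varphi_\theta(x)))_\theta$ sends every
nonempty open subset of a chart onto a relatively open subset of that chart's
affine plane in $\R^\Theta$. Overlapping charts therefore have the same plane.
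Write this common plane as $\gamma+P$, where $P$ is a two-dimensional subspace.
Rescale by $H_\theta=e_c-\gamma_\theta$. Then $x\mapsto(\varphi_\theta(x))_\theta$
maps $X$ onto an open subset of $P$, and $S_x=P$ for all $x$.

\paragraph{Step 5: The functions $\xi^j_\theta$ are affine in $s$.}
I claim that
\begin{equation}\label{e:aff}
\xi^j_\theta(s,y)=b_j(y)s+w_j(y,\theta)
\end{equation}
in each of the following two cases.

\emph{Case 1: some admissible family is not constant.} Use the scaling at the end
of Step 4. Equation \eqref{e:tan} holds for that scaling too, and in each chart
$\Phi_\theta=\alpha_\theta p+\beta_\theta q$, with
$(\alpha_\theta,\beta_\theta)\ne0$ and $\alpha_3\beta_3\ne0$. Let $\xi$ be
admissible. Differentiating \eqref{e:tan} for type 3 gives
$\xi_1'(p)=\xi_3'(\Phi_3)=\xi_2'(q)$, so these equal a constant $b$.
Differentiating for any other type gives $\xi_\theta'(\Phi_\theta)=b$.
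Overlapping charts have the same $b$. Hence $\xi_\theta(s)=bs+w(\theta)$ on the
whole interval $\varphi_\theta(X)$. Since $S_x=P$ contains
$(\varphi_\theta(x))_\theta$, admissibility gives $w\in P$. So \eqref{e:aff}
holds with $w_j(y,\cdot)\in P$.

\emph{Case 2: every admissible family is constant.} Keep the scaling of Step 1.
Then \eqref{e:aff} holds with $b_j=0$ and $w_j$ independent of $\theta$.

\paragraph{Step 6: Integration.}
The functions $b_j$ and $w_j$ are smooth in $y$, because $\xi^j_\theta$ is. Write
$\partial_i$ for $\partial/\partial y_i$, use subscripts on $F$ for derivatives,
and suppress $\theta$. The expression
\[
\partial_i\xi^j-\xi^i\partial_s\xi^j
=\frac{F_{ij}}{F_s}-\frac{F_jF_{si}+F_iF_{sj}}{F_s^2}+\frac{F_iF_jF_{ss}}{F_s^3}
\]
is symmetric in $i$ and $j$. Substituting \eqref{e:aff} and comparing
coefficients in $s$ gives
\[
\partial_ib_j=\partial_jb_i,\qquad
\partial_iw_j+b_iw_j=\partial_jw_i+b_jw_i.
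\]
As $Y$ is convex, the first identity yields $B>0$ with $\partial_jB=Bb_j$ and
$B(y^0)=1$. The second says that $\partial_i(Bw_j)=\partial_j(Bw_i)$. So line
integration from $y^0$ yields $G(y,\theta)$ with $\partial_jG=Bw_j$. Put
\[
\tilde u(x,y,\theta)=B(y)\varphi_\theta(x)+G(y,\theta).
\]
By \eqref{e:aff}, $\nabla\tilde u=(B/F_s)\nabla u$.

To see that $\tilde u$ is a representation, fix a type and two actions $a,a'$.
Choose $a^-,a^+\in A$ strictly below and strictly above both in every coordinate.
Suppose first that $u(a)=u(a')$. For $z$ on the segment $[a,a']$, utility has
strictly positive slope along the broken line from $a^-$ through $z$ to $a^+$. It
takes the value $u(a)$ at exactly one point, which varies continuously with $z$.
So $a$ and $a'$ are joined by a path in their level set. That set is a smooth
hypersurface on which $\tilde u$ is locally constant, so
$\tilde u(a)=\tilde u(a')$. If instead $u(a)<u(a')$, some point strictly between
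$a^-$ and $a'$ on the segment joining them is indifferent to $a$. Since
$\tilde u$ is strictly increasing, $\tilde u(a)<\tilde u(a')$.

In Case 1, $G(y,\cdot)\in P$, so every profile of $\tilde u$ lies in $P$. Those
with $y=y^0$ fill an open subset of $P$. Every member of $P$ is thus a positive
multiple of a difference of $\tilde u$, and so is single crossing. This is (i).
In Case 2, $B=1$ and $G$ does not depend on $\theta$. This is (ii), whose
crossing condition is SCD of $\tilde u$. \qed

\section{Proof of Theorem \ref{t:ord}}\label{a:ord}

Each $e_c$ is strictly increasing, so only necessity requires proof. The utility
difference between two actions is the amount of money that compensates for
exchanging them. Hence two types have the same preferences if and only if all
differences agree at those types.

Suppose there are at most two distinct preferences. Then $\dim V\le2$, and $V$ is
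spanned by the constant $1$ and a difference $D$. Each member of $V$ is a constant
or a multiple of some difference $D+\tau$, so it is single crossing. Take $c=0$.

Now let types $1,2,3$ have distinct preferences. Let $\mu_\theta(u(a,\theta))$ be
two-factor, where each $\mu_\theta:\R\to\R$ is strictly increasing. Fix a smooth
probability density $\rho$ with compact support, and put
\[
\psi_\theta(s)=\int\mu_\theta(s-z)\rho(z)\,dz.
\]
Then $\psi_\theta$ is smooth, and $\psi_\theta'(s)=\int\rho(s-z)\,d\mu_\theta(z)>0$.
Each profile of $\tilde u(a,\theta)=\psi_\theta(u(a,\theta))$ is an average, over
amounts of money, of profiles of the given representation. It lies in the same
affine space of dimension at most two. So $\tilde u$ is also two-factor.

On the span of the differences of $\tilde u$, evaluations at types $1,2,3$ are
pairwise linearly independent. Indeed, all are positive on an increase in money,
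so two dependent evaluations would be positive multiples of each other and would
give the same preferences. It follows that
\begin{equation}\label{e:rel}
\tilde u(a,\theta)=\alpha_\theta\tilde u(a,1)+\beta_\theta\tilde u(a,2)+\gamma_\theta
\quad\text{for all }a,\theta,
\end{equation}
with $\alpha_3\beta_3\ne0$.

The quantity $r=v(x,2)-v(x,1)$ is not constant, so by connectedness it ranges
over a nondegenerate interval $J$. For each $r\in J$, choose a corresponding $x$
and put $k(r)=v(x,3)-v(x,1)$. Since $p=t+v(x,1)$ takes every real value,
\eqref{e:rel} gives
\[
\psi_3(p+k(r))=\alpha_3\psi_1(p)+\beta_3\psi_2(p+r)+\gamma_3
\quad\text{for all }p\in\R,\ r\in J.
\]
As $\psi_3$ has a smooth inverse, $k$ is smooth on the interior of $J$. Dividing
the derivative in $r$ by the derivative in $p$ gives
\[
k'(r)=\frac{\beta_3\psi_2'(p+r)}{\alpha_3\psi_1'(p)+\beta_3\psi_2'(p+r)}.
\]
Thus $\psi_1'(p)/\psi_2'(p+r)$ does not depend on $p$. That is,
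\[
(\log\psi_1')'(p)=(\log\psi_2')'(p+r)
\]
for all $p\in\R$ and all $r$ interior to $J$. Varying $r$ shows that
$(\log\psi_2')'$ is locally constant on $\R$. It therefore equals a constant $c$,
and so does $(\log\psi_1')'$.

Differentiate \eqref{e:rel} in $t$ at a fixed $x$. Every $\psi_\theta'(s)$ is
then a multiple of $e^{cs}$. So $\psi_\theta$ equals $b(\theta)e_c$ plus a
constant, with $b(\theta)>0$. The differences of $e_c\circ u$ are those of
$\tilde u$ divided by $b$. This division preserves dimension and signs, so
$e_c\circ u$ is two-factor. \qed

\end{document}
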